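\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\newtheorem{aprop}[alemma]{Proposition}

\newcommand{\pr}{\succsim}
\newcommand{\inc}{\parallel}
\newcommand{\Pa}[1]{\mathrel{P_{#1}}}
\newcommand{\PP}{\mathrel{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\axiom}[2]{\medskip\noindent\emph{\textbf{#1}}: #2\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Preference via Two Continuous Utilities}

\bigskip
(Claude. Autonomous unpublished manuscript)
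\end{center}

\medskip
{\small\noindent{\bf Abstract.}
We determine when an incomplete preference is the unanimity relation of two continuous utility functions. On the usual domains, which include all convex sets of commodity bundles, this happens if and only if the preference is closed and no odd cycle obstructs the attribution of its contested comparisons to two agents. A version of the same condition works on every second countable space. No regularity, monotonicity or compactness is assumed. We also describe all representations on connected, locally connected domains.\par}

\section{Introduction}\label{sec:intro}

Utility theory describes a decision maker by a numerical index, which is usually taken to be continuous. The classical theorems of \citet{eilenberg} and \citet{debreu54,debreu64} say exactly when this is legitimate: the preference must be complete, transitive and closed. When completeness fails, the natural substitute for one index is a family of indices that must all agree \citep{ok,evrenok}.

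The smallest interesting family has two members. This case is understood when continuity is ignored, and \citet{sprumont} has solved it with continuity under regularity assumptions (see Section~\ref{sec:lit}). To our knowledge, however, Debreu's theorem has had no counterpart for two utilities: no necessary and sufficient condition on the preference alone was known for general domains. This paper provides one.

We ask who stands behind each comparison. If $y$ is not weakly preferred to $x$, at least one of two agents must strictly prefer $x$. Sometimes the preference reveals that \emph{exactly} one of them does. We then call the comparison \emph{contested}, and an \emph{attribution} names the agent responsible for it. The agents may be people, selves or criteria, as in the following examples.

\smallskip\noindent
\textbf{Example 1.} A couple accepts a change in its consumption plan only if neither partner objects. An analyst sees which changes are accepted, but not who objects to the others. Can the data come from two continuous preferences?

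\smallskip\noindent
\textbf{Example 2.} An investor ranks two portfolios only when her measures of return and of safety point the same way. Can the two measures be recovered from her incomplete ranking?

\smallskip\noindent
\textbf{Example 3.} A firm may undertake one of three projects, at any scale between zero and one. It prefers a larger scale for each project, and it cannot compare different projects run at positive scales. This preference can be described by two utilities, and by three continuous utilities, but not by two continuous utilities.

\smallskip
Attributions obey three simple rules. Making a contested comparison more favorable does not change the responsible agent. Neither does a small perturbation. Reversing an incomparable pair does change the agent. Our main result is that, for a closed preference, \emph{a conflict among these three rules is the only obstruction to a representation}. In particular, nothing needs to be assumed to make the two agents transitive, or to make their preferences representable by real numbers.

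Section~\ref{sec:model} defines contested comparisons. Section~\ref{sec:lit} discusses earlier work and returns to Example~3. Section~\ref{sec:trans} shows that two continuous but possibly intransitive agents can always be replaced by two continuous utility maximizers; this is the technical core of the paper. Section~\ref{sec:odd} derives the characterizations. Section~\ref{sec:ident} deals with identification, and Section~\ref{sec:end} concludes. Longer proofs are in the Appendix.

\section{The model}\label{sec:model}

Let $X$ be a topological space of alternatives. We call $X$ \emph{standard} if it is second countable, or if it is connected and separable. Every separable metric space is standard. A \emph{preference} is a reflexive and transitive relation $\pr$ on $X$, with strict part $\succ$ and indifference $\sim$. Two alternatives are \emph{comparable} if $x\pr y$ or $y\pr x$; otherwise they are \emph{incomparable}, and we write $x\inc y$.

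\begin{definition}
A \emph{continuous bi-utility representation} of $\pr$, or \emph{representation} for short, is a pair of continuous functions $u_1,u_2:X\to\mathbb{R}$ such that
\[
x\pr y \quad\Longleftrightarrow\quad u_1(x)\ge u_1(y)\ \text{ and }\ u_2(x)\ge u_2(y).
\]
\end{definition}

The two functions may coincide, and $x\succ y$ allows one agent to be indifferent. Our representation theorems use a single external result, the one-utility theorem of \citet{eilenberg} and \citet{debreu54,debreu64}; see also \citet{bridges}.

\axiom{Debreu's theorem}{On a standard space, every complete preference whose upper and lower contour sets are closed has a continuous utility function.}

An ordered pair $(x,y)$ is a \emph{claim} if $y\pr x$ fails. Let $M\subseteq X\times X$ be the set of claims, and let $I\subseteq M$ be the set of incomparable pairs. In a representation, $(x,y)$ is a claim exactly when $u_i(x)>u_i(y)$ for some $i$; we say that such an agent \emph{backs} the claim. Write
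\[
(x',y')\sqsupseteq(x,y)\quad\text{if}\quad x'\pr x\ \text{ and }\ y\pr y',
\]
and say that the first pair is \emph{stronger} and the second is \emph{weaker}. A pair stronger than a claim is a claim, and an agent who backs the weaker one also backs the stronger one.

Which claims are backed by only one agent? If $x\inc y$, one agent backs $(x,y)$ and the other backs $(y,x)$. Next, the claims backed by both agents form an open set, so a claim that is a limit of claims with one backer has one backer. Finally, a claim weaker than a claim with one backer has one backer. This motivates a definition that refers only to $\pr$.

\begin{definition}\label{def:K}
The set $K$ of \emph{contested claims} is the smallest subset of $M$ that
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
\item contains $I$;
\item is closed relative to $M$;
\item contains every claim that is weaker than one of its members.
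\end{enumerate}
\end{definition}

The smallest such set exists because $M$ has the three properties and intersections preserve them. If $X$ is compact and $\pr$ is closed in $X\times X$, there is an explicit formula:\footnote{The right-hand side of \eqref{eq:compact} lies in $K$ and satisfies (i) and (iii). It satisfies (ii) because the projection of the closed set $\{(p,q): q\in\cl I,\ q\sqsupseteq p\}$ along the compact factor $X\times X$ is closed.}
\begin{equation}\label{eq:compact}
K=\{p\in M:\ q\sqsupseteq p\ \text{ for some } q\in\cl I\}.
\end{equation}

By the argument preceding Definition~\ref{def:K}, in any representation every contested claim has exactly one backer.

\begin{definition}
The \emph{attribution} of a representation is the map $\omega:K\to\{1,2\}$ that assigns to each contested claim its backer.
\end{definition}

An attribution has three properties:
\begin{equation}\label{eq:rules}
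\begin{gathered}
\omega(p)=\omega(q)\ \text{ if } p\sqsupseteq q;\qquad \omega\ \text{ is locally constant on } K;\\
\omega(x,y)\neq\omega(y,x)\ \text{ if } x\inc y.
\end{gathered}
\end{equation}
These are the three rules mentioned in the introduction.

\section{Two utilities and utility theory}\label{sec:lit}

This section sorts the related literature by the role that it gives to continuity. The later proofs do not depend on it.

One strand ignores continuity. \citet{dushnik} show that a partial order is the intersection of two linear orders if and only if its incomparable pairs can be oriented transitively. \citet{ghouila} and \citet{gilmore} characterize the graphs that have such an orientation by the absence of certain odd cycles, and \citet{gallai} describes all the orientations; see \citet{doignon} for a related two-coloring criterion. The cycles cannot be bounded in length, and no test involving a bounded number of alternatives exists \citep{baker,knoblauchb}. \citet{candeal23} characterizes the partial orders on arbitrary sets that have two real-valued utilities, and \citet{candeal24} treats finitely many. On a finite discrete space our condition reduces to the classical odd-cycle condition, which is its model.

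A second strand requires continuity but does not fix the number of utilities. A closed preference on a locally compact, $\sigma$-compact Hausdorff space is represented by a possibly infinite family of continuous functions \citep{levin,evrenok}. \citet{ok} and \citet{evrenok} give sufficient conditions for a finite family of semicontinuous functions. \citet{kaminski} and \citet{alcantud} give negative results for finite continuous families. \citet{bosi} observe that a limit of incomparable pairs cannot be ranked strictly by every member of a finite family; this is the reason for condition (ii) in Definition~\ref{def:K}.

The closest work asks for both continuity and two agents. \citet{sprumont} characterizes two-agent Pareto relations under regularity assumptions; see also \citet{qi}. \citet{knoblaucha} starts from preferences that already have a Pareto representation, and characterizes those that have a continuous one, in two senses of the word. We assume neither regularity nor the existence of any representation.

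A special case has been studied in topology. If no two distinct alternatives are comparable, a representation exists exactly when $X$ has a continuous injection into $\mathbb{R}$. A continuous way to pick one point from every pair is called a \emph{weak selection}. It implies the existence of a continuous linear order on connected spaces \citep{eilenberg,michael}, on compact spaces \citep{vanmill} and on second countable spaces \citep{gutev}, but not in general \citep{hrusak}. Theorem~\ref{thm:support} extends Gutev's theorem from this special preference to all preferences. From that literature we take the idea that a cyclic triple produces sets that are both open and closed.

\subsection{Two utilities are not two continuous utilities}\label{sec:tripod}

Let $e_1,e_2,e_3$ be the unit vectors of $\mathbb{R}^3$. Example~3 corresponds to $X=\{te_j: 0\le t\le 1,\ j=1,2,3\}$ with the coordinatewise order. The three coordinates are continuous utilities that represent it. Two discontinuous utilities do so as well: set $u_1(0)=u_2(0)=0$ and, for $t>0$,
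\[
u_1(te_j)=2j+t,\qquad u_2(te_j)=2(4-j)+t .
\]

However, $e_j\inc te_k$ for $k\neq j$ and $t>0$. Letting $t$ tend to zero shows that each claim $(e_j,0)$ is contested. Now consider the following sequence of contested claims, where $\leftrightarrow$ marks the reversal of an incomparable pair:
\begin{align*}
&(e_1,e_2)\sqsubseteq(e_1,0)\sqsupseteq(e_1,e_3)\ \leftrightarrow\ (e_3,e_1)\sqsubseteq(e_3,0)\sqsupseteq(e_3,e_2)\\
&\qquad\leftrightarrow\ (e_2,e_3)\sqsubseteq(e_2,0)\sqsupseteq(e_2,e_1)\ \leftrightarrow\ (e_1,e_2).
\end{align*}
By \eqref{eq:rules}, an attribution would change exactly three times along the sequence and return to its initial value. This is impossible, so there is no continuous representation.

\section{Intransitive agents}\label{sec:trans}

We first consider a model that appears more permissive than ours. Each agent has a continuous strict preference $P_i$ that is compatible with $\pr$, but may contain cycles.

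\begin{definition}\label{def:support}
A pair $(P_1,P_2)$ of binary relations on $X$ \emph{supports} $\pr$ if, for $i=1,2$:
\begin{enumerate}[label=(S\arabic*),itemsep=0pt,topsep=3pt]
\item $P_1\cup P_2=M$;
\item $P_i$ is asymmetric;
\item $x'\pr x$, $x\Pa{i}y$ and $y\pr y'$ imply $x'\Pa{i}y'$;
\item the sets $\{x:x\Pa{i}z\}$ and $\{x:z\Pa{i}x\}$ are open for every $z$.
\end{enumerate}
\end{definition}

Condition (S1) is unanimity: $x\pr y$ if and only if no agent strictly prefers $y$. Condition (S3) is a mixed transitivity property of the kind used by \citet{giarlotta}. It says that each agent accepts the substitutions on which both agree. Our first result is that this model has no additional explanatory power.

\begin{theorem}\label{thm:support}
A preference on a standard space has a continuous bi-utility representation if and only if it is supported by a pair of relations.
\end{theorem}

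The proof, in Appendix~\ref{app:support}, has to overcome two difficulties. The first is that the agents may cycle over incomparable alternatives. Cycles turn out to be confined to open sets that every outside alternative treats alike, and we dissolve these sets by reversing comparisons inside them. Countably many rounds are needed. The rounds must be arranged so that each comparison settles on a whole neighborhood after finitely many of them, or else continuity is lost in the limit.

The second difficulty is that the resulting rankings need not be continuous. Continuity forces an agent to be indifferent over some stretches of alternatives, and these indifferences could in principle spread until they erase a comparison that is needed. We show that they can be located in one step, and that the two agents are never indifferent over the same strictly ranked pair.

The assumption on $X$ cannot be dropped. \citet{hrusak} construct a separable, first countable, locally compact space that has a continuous weak selection but no continuous linear order. If $\pr$ is equality on this space, the selection and its converse support $\pr$, yet there is no representation.

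\section{Odd cycles}\label{sec:odd}

We now turn Theorem~\ref{thm:support} into conditions on the preference alone. The first axiom is familiar.

\axiom{Continuity (C)}{The relation $\pr$ is closed in $X\times X$.}

The second axiom excludes sequences like the one in Section~\ref{sec:tripod}. Let $\mathcal{U}$ be a family of subsets of $K$. We allow three \emph{moves} from a contested claim $p$ to a contested claim $q$:
\begin{enumerate}[label=(M\arabic*),itemsep=0pt,topsep=3pt]
\item a \emph{substitution}, if $p\sqsupseteq q$ or $q\sqsupseteq p$;
\item a \emph{slide}, if some member of $\mathcal{U}$ contains both $p$ and $q$;
\item a \emph{reversal}, if $p=(x,y)$ and $q=(y,x)$ with $x\inc y$.
\end{enumerate}
An \emph{odd $\mathcal{U}$-cycle} is a finite sequence of moves that returns to its starting claim and includes an odd number of reversals. We use two choices of $\mathcal{U}$, depending on the domain. The proofs for this section are in Appendix~\ref{app:odd}, and the independence of the axioms is checked in Appendix~\ref{app:indep}.

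\subsection{Locally connected domains}

Most domains used in economics are locally connected. Examples are finite sets, convex subsets of separable normed spaces, and the lotteries over a compact metric space. On such domains it is enough to slide along connected sets.

\axiom{No Odd Cycle (NOC)}{There is no odd $\mathcal{U}$-cycle when $\mathcal{U}$ is the family of connected subsets of $K$.}

In Example~1, suppose that we start from a plan change that one partner would veto, and keep track of who that partner is. Substitutions and slides keep the same partner, while a reversal passes to the other one. NOC says that this bookkeeping never identifies one partner with the other.

\begin{theorem}\label{thm:lc}
A preference on a standard, locally connected space has a continuous bi-utility representation if and only if it satisfies C and NOC.
\end{theorem}

Three special cases are worth noting. If $\pr$ is complete, there are no reversals and only C remains, as in Debreu's theorem. If $X$ is finite and discrete, then $K=I$ and slides are trivial, which gives the classical criterion for order dimension two. If $\pr$ is equality, NOC says that no pair of distinct points is connected to its reverse off the diagonal, which is a form of Eilenberg's criterion for ordering a space.

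Theorem~\ref{thm:lc} also yields a finite test when the preference has a finite description. Recall that a set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{corollary}\label{cor:alg}
There is an algorithm that, given a compact semialgebraic set $X$ and a semialgebraic preference on it, both defined with rational coefficients, decides whether the preference has a continuous bi-utility representation.
\end{corollary}

\subsection{General domains}

Without local connectedness there may be too few connected sets to detect a failure of continuity. We replace them by small open sets. An open cover of $K$ can be read as a tolerance that says which claims count as close. A coarse tolerance may create spurious odd cycles, so we object only to those that survive every refinement.

\axiom{No Persistent Odd Cycle (NPC)}{No contested claim lies on an odd $\mathcal{U}$-cycle for every cover $\mathcal{U}$ of $K$ by relatively open sets.}

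\begin{theorem}\label{thm:general}
A preference on a second countable space has a continuous bi-utility representation if and only if it satisfies C and NPC.
\end{theorem}

Theorem~\ref{thm:general} covers every separable metric space. NPC cannot be replaced by NOC here, even if $X$ is compact and countable; see Appendix~\ref{app:indep}.

\section{Identification}\label{sec:ident}

We return to the question in Example~2, assuming that $X$ is connected, locally connected and separable. Slides are taken along connected subsets of $K$. Call a map $\omega:K\to\{1,2\}$ \emph{consistent} if it is unchanged by substitutions and slides, and changed by reversals. Two contested claims belong to the same \emph{class} if a finite sequence of moves leads from one to the other.

\begin{proposition}\label{prop:id}
Let $X$ be connected, locally connected and separable, and let $\pr$ satisfy C and NOC.
\begin{enumerate}[label=(\arabic*),itemsep=1pt,topsep=3pt]
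\item A map $\omega:K\to\{1,2\}$ is the attribution of a representation if and only if it is consistent.
\item For each consistent $\omega$ there is a representation $(u_1,u_2)$ with attribution $\omega$ such that, in every representation $(v_1,v_2)$ with attribution $\omega$, each $v_i$ is a weakly increasing function of $u_i$.
\item If the number $m$ of classes is finite and positive, there are $2^{m-1}$ attributions up to exchanging the two agents.
\end{enumerate}
\end{proposition}

Thus the analyst is free to choose the backer of one claim in each class. After this choice, each agent has a unique finest ranking. Any other representation with the same attribution can differ from it ordinally only by adding indifferences. The proof is in Appendix~\ref{app:ident}.

\section{Conclusions}\label{sec:end}

Two continuous utilities impose exactly two restrictions on a preference: it must be closed, and its contested claims must be attributable to two agents without an odd cycle. Transitivity and numerical representability of the individual preferences follow from these.

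We leave three questions open. The first concerns three or more utilities, where an equally simple answer is unlikely. Already for finite sets the problem is NP-complete \citep{yannakakis}. It also contains the problem of embedding spaces in Euclidean space, because equality on $X$ is represented by $k$ continuous utilities exactly when $X$ has a continuous injection into $\mathbb{R}^{k-1}$.\footnote{Given the utilities, use the map $(u_1-u_k,\dots,u_{k-1}-u_k)$. Given an injection $f$, use the utilities $f_1,\dots,f_{k-1}$ and $-\sum_j f_j$.} The second question is when the two utilities can be chosen concave or smooth. The third is how to test the axioms when only some of the comparisons are observed.

\newpage
\appendix
\section{Appendix}

A set is \emph{clopen} if it is both open and closed. The \emph{dual} of a statement is obtained by reversing $\pr$, $P_1$ and $P_2$. Our assumptions are invariant under this operation, and also under exchanging the two agents.

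\subsection{Proof for Section~\ref{sec:trans}}\label{app:support}

\noindent\textbf{Theorem~\ref{thm:support}.} \emph{A preference on a standard space has a continuous bi-utility representation if and only if it is supported by a pair of relations.}

\medskip\noindent
\emph{(Necessity)} Given a representation, let $x\Pa{i}y$ mean $u_i(x)>u_i(y)$. Conditions (S1)--(S4) are immediate.

\medskip\noindent
\emph{(Sufficiency)} Fix a supporting pair $(P_1,P_2)$. Step~1 describes its cycles, Step~2 removes them, and Step~3 constructs the utilities.

By (S1) and (S4), the contour sets of $\pr$ are closed. Write
\[
x\to y\ \text{ if } x\Pa{1}y \text{ and } y\Pa{2}x,\qquad
x\gg y\ \text{ if } x\Pa{1}y \text{ and } x\Pa{2}y .
\]
We call $x\to y$ an \emph{arc}. By (S1) and (S2), two alternatives are incomparable if and only if they are joined by an arc, and the arc has only one direction. Consequently $x\gg y$ implies $x\succ y$. The four \emph{quadrants} of $z$ are the sets
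\[
\{y:y\gg z\},\qquad\{y:z\gg y\},\qquad\{y:y\to z\},\qquad\{y:z\to y\}.
\]
They are open and pairwise disjoint. We use three facts repeatedly.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt,topsep=3pt]
\item If $y$ and $y'$ are comparable and both are incomparable to $z$, then $y\to z$ if and only if $y'\to z$.
\item If $p\to s\to q$, then $p\inc q$.
\item Let $p\to s\to q$. If $y\pr p$ and $y\pr q$, then $y\gg s$. If $p\pr y$ and $q\pr y$, then $s\gg y$.
\end{enumerate}
For (F1), say $y'\pr y$; by (S3), the agent who prefers $y$ to $z$ also prefers $y'$ to $z$. Fact (F2) follows from (F1). For (F3), apply (S3) to $p\Pa{1}s$ and $q\Pa{2}s$, and argue dually for the second part.

\subsubsection*{Step 1: The structure of cycles}

A \emph{cycle} is a directed cycle of arcs. A non-empty set $Z$ is \emph{cyclic} if any two of its points, equal or not, are joined by a directed path of positive length inside $Z$. The maximal cyclic sets are called \emph{components}. They are disjoint, and their union is the set of points that lie on cycles. For a cyclic set $Z$, let
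\[
S(Z)=\{s:\ p\to s\to q\ \text{ for some } p,q\in Z\}.
\]
This set is open and cyclic, and it contains $Z$. The order-theoretic part of the next lemma is familiar for finite graphs \citep{gallai,bang}.

\begin{alemma}\label{lem:cyclic}
Let $Z$ be cyclic and $y\notin S(Z)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=3pt]
\item The set $Z$ lies in a single quadrant of $y$.
\item If $y$ is comparable to some point of $S(Z)$, then either $y\gg s$ for all $s\in S(Z)$, or $s\gg y$ for all $s\in S(Z)$.
\item If $Z$ is finite, then $S(Z)$ is clopen.
\end{enumerate}
\end{alemma}

\begin{proof}
Suppose that $y\to z$ for some $z\in Z$. Since $y\notin S(Z)$, no arc goes from $Z$ to $y$. If $z\to z'$ with $z'\in Z$, then $y\inc z'$ by (F2), and so $y\to z'$. Following paths in $Z$, we find that $y\to z'$ for all $z'\in Z$. Every $s\in S(Z)$ satisfies $p\to s$ for some $p\in Z$, so $y\inc s$ by (F2). The case in which $z\to y$ for some $z\in Z$ is symmetric.

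In the remaining case, $y$ is comparable to every point of $Z$. If $y\pr z$ and $z\to z'$ within $Z$, then $y\pr z'$, because otherwise $z'\pr y\pr z$. Hence either $y\pr z$ for all $z\in Z$, or $z\pr y$ for all $z\in Z$. Now (F3) gives the conclusion of (b). This proves (a) and (b).

A point of $S(Z)$ does not have $Z$ in a single quadrant. By (a), the complement of $S(Z)$ is therefore the set of points that do. For finite $Z$, this is a union of four finite intersections of open sets, which proves (c).
\end{proof}

A component $G$ satisfies $S(G)=G$ by maximality. Hence \emph{every component is open, and it lies in a single quadrant of each point outside it}.

\begin{alemma}\label{lem:triangle}
Let $q\to p$ and $T=\{s:p\to s\to q\}$. Then $T$ is clopen. Moreover, let $s\in T$ and $y\notin T$. If $y\pr s$, then $y\gg p$ and $y\gg q$. If $s\pr y$, then $p\gg y$ and $q\gg y$.
\end{alemma}

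\begin{proof}
The set $T$ is an intersection of two quadrants, so it is open. Let $y\in\cl T$. Each of the conditions
\[
y\Pa{1}p,\qquad p\Pa{2}y,\qquad q\Pa{1}y,\qquad y\Pa{2}q
\]
defines an open set that misses $T$, so all four fail. Recall that $q\Pa{1}p$ and $p\Pa{2}q$. By (S3), the relations $y\pr q$, $q\pr y$, $p\pr y$ and $y\pr p$ would imply the first, second, third and fourth condition, respectively. Hence $y$ is incomparable to $p$ and to $q$. The failure of the first and third conditions then gives $p\to y\to q$. Thus $T$ is closed.

Now let $y\notin T$ be comparable to $s\in T$, and put $Z=\{p,s,q\}$. If $y$ were incomparable to both $p$ and $q$, then (F1) would give $y\in T$. So $y$ is comparable to at least two points of $Z$. The third point has an incoming arc from one of these two and an outgoing arc to the other, so (F1) shows that it cannot be incomparable to $y$. Thus $y$ is comparable to all of $Z$, and $y\notin S(Z)$. Apply Lemma~\ref{lem:cyclic}(b).
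\end{proof}

\subsubsection*{Step 2: Removing the cycles}

Let $\Phi$ be a symmetric set of incomparable pairs, and write $\Phi(z)=\{y:(y,z)\in\Phi\}$. To \emph{switch} $\Phi$ is to replace each $P_i$ by $P_i'=(P_i\setminus\Phi)\cup(P_{3-i}\cap\Phi)$. This reverses the arcs in $\Phi$ and changes nothing else.

\begin{alemma}\label{lem:switch}
Suppose that, for every $z$:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=3pt]
\item $\Phi(z)$ is clopen;
\item for $y\in\Phi(z)$ and $y'\notin\Phi(z)$, $y'\pr y$ implies $y'\gg z$, and $y\pr y'$ implies $z\gg y'$.
\end{enumerate}
Then switching $\Phi$ yields a supporting pair.
\end{alemma}

\begin{proof}
Conditions (S1) and (S2) are clearly preserved, and (S4) follows from (i). For (S3), let $y\mathrel{P_i'}z$ and $y'\pr y$. We show that $y'\mathrel{P_i'}z$; the other half of (S3) is dual. If $y$ and $y'$ are both inside or both outside $\Phi(z)$, use (S3) for the original pair. If only $y$ is inside, then $y'\gg z$ by (ii), and the conclusion follows. If only $y'$ is inside, then $z\gg y$ by (ii), which contradicts $y\Pa{i}z$.
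\end{proof}

A \emph{refinement} is a supporting pair obtained by a switch in which the two ends of each reversed arc lie in a common component. The ends of such an arc were already reachable from each other. Hence every component of a refinement is contained in a component of the original pair.

We need two kinds of refinement. The first is the pivot step of quicksort, which \citet{ailon} apply to tournaments.

\begin{alemma}[Pivoting]\label{lem:pivot}
For every $d\in X$ there is a refinement in which $d$ lies on no cycle.
\end{alemma}

\begin{proof}
Let $\Phi$ consist of the pairs $(x,y)$ and $(y,x)$ such that $x\to d\to y\to x$. Each of them lies in a component. If $z\to d$, then $\Phi(z)=\{y:d\to y\to z\}$. If $d\to z$, then $\Phi(z)=\{y:z\to y\to d\}$. Otherwise $\Phi(z)$ is empty. Lemma~\ref{lem:triangle} therefore gives the hypotheses of Lemma~\ref{lem:switch}, and switching $\Phi$ yields a refinement.

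The arcs at $d$ are unchanged. Suppose that $d\to y\to x$ in the refinement. Then $x\inc d$ by (F2). We cannot have $x\to d$, because after the switch this would imply $x\to y$. Hence $d\to x$. So no arc leaves the set $\{y:d\to y\}$, and no path from $d$ returns to $d$.
\end{proof}

The second refinement acts on many components at once. Its proof takes care of the points on the boundary of a component.

\begin{alemma}[Splitting]\label{lem:split}
Let $X$ be second countable. Let $W$ and $L$ be disjoint open sets such that every point of $W$ is incomparable to every point of $L$. Suppose that every component that meets $W\cup L$ is contained in $W\cup L$. Then there is a refinement in which no component meets both $W$ and $L$.
\end{alemma}

\begin{proof}
Consider a component $G$ that meets both sets. Choose a finite cyclic set $Z_0\subseteq G$ that meets both, and a point $d\in Z_0$. Every point of $G$ lies in a finite cyclic set $Z$ with $Z_0\subseteq Z\subseteq G$. The corresponding open sets $S(Z)$ cover $G$ and are contained in it. Take a countable subcover and form finite unions of the sets $Z$. We obtain finite cyclic sets $Z_0\subseteq Z_1\subseteq Z_2\subseteq\cdots$ such that the sets $S_k=S(Z_k)$, $k\ge1$, increase to $G$. Each $S_k$ is clopen in $X$ by Lemma~\ref{lem:cyclic}(c).

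No point of $G\setminus S_k$ is comparable to a point of $S_k$. Indeed, by Lemma~\ref{lem:cyclic}(b), it would be comparable to points of both $W$ and $L$, although it belongs to one of these sets.

For $y\in G$, let $h(y)$ be the least $k\ge 1$ with $y\in S_k$. If $h(y)>1$, then $y\inc d$. Put $\varepsilon(y)=-1$ if $h(y)>1$ and $d\to y$, and put $\varepsilon(y)=1$ otherwise. Put $\chi(y)=1$ on $W$ and $\chi(y)=0$ on $L$. Define
\[
\kappa(y)=2\varepsilon(y)h(y)+\chi(y).
\]
The functions $h$, $\varepsilon$ and $\chi$ are locally constant on $G$. Each of them takes the same value at comparable points of $G$: for $h$ this is the previous paragraph, for $\varepsilon$ it is (F1), and for $\chi$ it is the hypothesis. Hence $\kappa$ has the same two properties.

Let $\Phi$ consist of the pairs $(y,z)$ and $(z,y)$, over all such components $G$, for which $y,z\in G$, $\kappa(y)>\kappa(z)$ and $z\to y$. We check the hypotheses of Lemma~\ref{lem:switch} at a point $z$ of such a component $G$; for other points $\Phi(z)$ is empty.

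For (i), we show that membership in $\Phi(z)$ is constant near every $y\in X$. Suppose first that $y\in G$. If $\kappa(y)=\kappa(z)$, a neighborhood of $y$ misses $\Phi(z)$. If $\kappa(y)\neq\kappa(z)$, then $y\inc z$, and both $\kappa$ and the direction of the arc with $z$ are constant near $y$.

Suppose next that $y\notin G$, so that $G$ lies in one quadrant of $y$. If $y\gg z$ or $z\gg y$, the points near $y$ are comparable to $z$, and so they lie outside $\Phi(z)$. If $y\to z$, then also $y\to d$, and
\[
\{y':\ y'\to z,\ \ y'\to d,\ \ y'\notin S_{h(z)}\}
\]
is an open neighborhood of $y$. Any $y'\in G$ in this neighborhood satisfies $\kappa(y')\ge2h(z)+2>\kappa(z)$ and $y'\to z$, so $y'\notin\Phi(z)$. If $z\to y$, use the neighborhood with both arrows reversed. Its points $y'\in G$ satisfy $\kappa(y')\le-2h(z)-1<\kappa(z)$ and $z\to y'$, so again $y'\notin\Phi(z)$.

For (ii), let $y\in\Phi(z)$, and let $y'\notin\Phi(z)$ be comparable to $y$. If $y'\in G$, then $\kappa(y')=\kappa(y)\ne\kappa(z)$, so $y'\inc z$, and (F1) gives the contradiction $y'\in\Phi(z)$. Hence $y'\notin G$. Then $y$ and $z$ lie in the same quadrant of $y'$, which gives (ii).

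Switching $\Phi$ thus yields a refinement. In it, $\kappa$ never increases along an arc inside $G$, so $\kappa$ is constant on each new component inside $G$. The parity of $\kappa$ distinguishes $W$ from $L$.
\end{proof}

\begin{aprop}\label{prop:acyclic}
If $X$ is connected, no supporting pair has a cycle. If $X$ is second countable and $\pr$ has a supporting pair, then it has one without cycles.
\end{aprop}

\begin{proof}
Take three consecutive points $p\to s\to q$ on a shortest cycle. By (F2), $p$ and $q$ are joined by an arc, and minimality forces $q\to p$. The set $T$ in Lemma~\ref{lem:triangle} is then clopen, contains $s$ and omits $p$. This proves the first statement.

Now let $X$ be second countable. In this proof, $P_1$ and $P_2$ always denote the initial supporting pair. We choose a countable set of pivots, perform a sequence of refinements, and pass to the limit.

\smallskip\noindent
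\emph{The pivots.} We construct a countable set $E$ with the following property.
\begin{quote}
(D) If $x\Pa{i}z$, there is $e\in E$ such that either $x\Pa{i}e\Pa{i}z$, or neither $e\Pa{i}z$ nor $z\Pa{i}e$. Dually, if $z\Pa{i}x$, there is $e\in E$ such that either $z\Pa{i}e\Pa{i}x$, or neither $e\Pa{i}z$ nor $z\Pa{i}e$.
\end{quote}
Fix a countable base, and start with a countable dense set. Given $i$ and a basic open set $U$, call $z$ a \emph{lower end} for $(i,U)$ if $x'\Pa{i}z$ for all $x'\in U$, and some $x\in U$ has no $y$ with $x\Pa{i}y\Pa{i}z$. For each $(i,U)$ that has a lower end, add one to the set. Do the same for the dually defined upper ends. This gives $E$.

To verify (D), let $x\Pa{i}z$. If the open set $\{y:x\Pa{i}y\Pa{i}z\}$ is non-empty, it meets $E$. Otherwise, choose a basic set $U$ with $x\in U\subseteq\{x':x'\Pa{i}z\}$. Then $z$ is a lower end for $(i,U)$. Let $e\in E$ be the chosen lower end, and let $x_e\in U$ have no $y$ with $x_e\Pa{i}y\Pa{i}e$. Since $x\Pa{i}e$ and $x_e\Pa{i}z$, we can have neither $e\Pa{i}z$ nor $z\Pa{i}e$. The other half of (D) is dual.

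\smallskip\noindent
\emph{The refinements.} List $E$ as $e_1,e_2,\dots$, with repetitions if $E$ is finite. Let $W_n$ and $L_n$ be the quadrants $\{y:y\to e_n\}$ and $\{y:e_n\to y\}$ for the \emph{initial} pair. They are disjoint and open, and by (F2) every point of $W_n$ is incomparable to every point of $L_n$.

In round $n$, first pivot the current pair at $e_n$, using Lemma~\ref{lem:pivot}. Now $e_n$ belongs to no component, so each component lies in a single current quadrant of $e_n$. Refinements never alter $\gg$ or $\inc$. Hence each component is contained in $W_n\cup L_n$ or in one of the other two initial quadrants of $e_n$. Complete the round by applying Lemma~\ref{lem:split} to $W_n$ and $L_n$. Since components only shrink, we obtain:
\begin{equation}\label{eq:quad}
\text{after round $n$, every component lies in one initial quadrant of $e_n$.}
\end{equation}

We claim that, whenever $x\not\sim z$, there are a round $n$ and an open neighborhood $N$ of $x$ such that, from the end of round $n$ onward, no point of $N$ shares a component with $z$. By (S1) and duality we may assume that $x\Pa{i}z$ for some $i$. Take $e=e_n$ as in (D). If neither $e\Pa{i}z$ nor $z\Pa{i}e$, then $z$ lies in no initial quadrant of $e$. By \eqref{eq:quad} it lies in no component, and we take $N=X$. If $x\Pa{i}e\Pa{i}z$, take $N=\{x':x'\Pa{i}e\}$. By \eqref{eq:quad}, every point $y$ that shares a component with $z$ satisfies $e\Pa{i}y$, and so $y\notin N$. This proves the claim.

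\smallskip\noindent
\emph{The limit.} Indifferent alternatives are never ranked by either agent. For $x\not\sim z$, the claim shows that the comparisons between $z$ and all points of $N$ are unchanged after round $n$. The supporting pairs therefore converge pointwise to a pair $(P_1^\infty,P_2^\infty)$. Conditions (S1)--(S3) involve finitely many points at a time, so they hold in the limit. Condition (S4) holds because, near any $x\not\sim z$, the limit comparisons with $z$ are those of a single round. Finally, a cycle of the limit pair would be present in all late rounds. Two consecutive points on it would then always share a component, contrary to the claim.
\end{proof}

\subsubsection*{Step 3: Constructing the utilities}

For a supporting pair, write $x\ge_i y$ if $x\pr y$ or $x\Pa{i}y$. Together with Proposition~\ref{prop:acyclic}, the next result completes the proof of Theorem~\ref{thm:support}. Its two supplements are needed only for Section~\ref{sec:ident}.

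\begin{aprop}\label{prop:utility}
Let $X$ be standard, and let $(P_1,P_2)$ be a supporting pair without cycles. Then $\pr$ has a representation $(u_1,u_2)$ such that, for $i=1,2$:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=3pt]
\item $u_i(x)>u_i(y)$ whenever $x\Pa{i}y$ holds and $x\Pa{3-i}y$ fails;
\item every continuous $v:X\to\mathbb{R}$ that is weakly increasing with respect to $\ge_i$ is a weakly increasing function of $u_i$.
\end{enumerate}
\end{aprop}

\begin{proof}
We construct $u_1$, and write $P$ and $\ge$ for $P_1$ and $\ge_1$. The construction of $u_2$ is symmetric.

\smallskip\noindent
\emph{A complete ranking.} We first show that
\begin{equation}\label{eq:mono}
x\ge y\PP z\ \text{ implies }\ x\PP z,\qquad\text{and}\qquad x\PP y\ge z\ \text{ implies }\ x\PP z.
\end{equation}
Consider the first implication; the second is dual. If $x\pr y$, use (S3). Otherwise $x\to y$. If $y\pr z$, use (S3) again. If not, then $y\to z$, so $x\inc z$ by (F2), and $x\to z$ because there are no cycles.

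By \eqref{eq:mono}, the relation $\ge$ is transitive. It is complete, its indifference is $\sim$, and its strict part contains $P$. The words \emph{above}, \emph{below}, \emph{interval}, \emph{lower set} and \emph{upper set} will refer to $\ge$.

Say that $x$ and $y$ are in the same \emph{run} if the interval between them, endpoints included, contains no incomparable pair. On such an interval, $\ge$ coincides with $\pr$. If two such intervals meet, their union is again of this kind, by transitivity of $\pr$. Hence the runs partition $X$ into intervals, and incomparable points lie in different runs. Moreover,
\begin{equation}\label{eq:run}
\text{if $x\ge y$ and $x\PP y$ fails, then $x$ and $y$ are in the same run.}
\end{equation}
Indeed, an arc $a\to b$ between points of the interval would give $x\ge a\PP b\ge y$, and then $x\PP y$ by \eqref{eq:mono}.

\smallskip\noindent
\emph{The forced indifferences.} Fix a run $R$. Let $B$ be the set of points strictly below $R$, and let $A$ be the set of points strictly above it. Let $\overline{B}$ be the smallest closed lower set that contains $B$, and let $\overline{A}$ be the smallest closed upper set that contains $A$. Put
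\[
R^-=R\cap\overline{B},\qquad R^+=R\cap\overline{A}.
\]
For $z\in R$, let $H(z)=\{y:\ y\PP z\text{ fails}\}$. This set is closed by (S4), it is a lower set by \eqref{eq:mono}, and it contains $B$. By \eqref{eq:run} it misses $A$. Thus
\begin{equation}\label{eq:H}
\overline{B}\subseteq H(z)\subseteq B\cup R\qquad\text{for every } z\in R.
\end{equation}
It follows that $\overline{B}=B\cup R^-$, and that no two points of $R^-$ are related by $P$. Dually, no two points of $R^+$ are related by $P$.

The set $R^-$ is a lower part of $R$, and $R^+$ is an upper part. For every run, merge $R^-$ into one indifference class and $R^+$ into one indifference class. If the two sets meet, their union is $R$, and we merge all of $R$. Call the resulting complete preorder $\ge^*$.

We show that the lower contour set of any $z\in R$ under $\ge^*$ is closed. There are three cases.
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=3pt]
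\item The class of $z$ contains a point $w\in R^+$. The contour set is then $B\cup R$. No $y\in R$ satisfies $y\PP w$, since such a point would lie above $w$ and hence in $R^+$. By \eqref{eq:H}, the contour set equals the closed set $H(w)$.
\item Case (i) fails and $z\in R^-$. The contour set is then the closed set $\overline{B}$.
\item The point $z$ lies in neither $R^-$ nor $R^+$. The contour set is then $\{y:z\ge y\}$. This equals the closed set $\overline{B}\cup\{y:z\pr y\}$, because $\overline{B}$ is a lower set that contains $B$ and omits $z$, and $\ge$ coincides with $\pr$ on $R$.
\end{enumerate}
Upper contour sets are closed by duality. Debreu's theorem now provides a continuous utility $u_1$ for $\ge^*$.

We record one property of the construction, for both agents.
\begin{quote}
$(\ast)$ If $x\succ y$ and $u_i(x)=u_i(y)$, then $x$ and $y$ are in the same run of $\ge_i$, and there is $z_i$ with $x\pr z_i\pr y$ such that neither $x\Pa{i}z_i$ nor $z_i\Pa{i}y$.
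\end{quote}
If $x$ and $y$ both lie in $R^-$ or both lie in $R^+$, take $z_i=y$. Otherwise $y\in R^-\setminus R^+$ and $x\in R^+\setminus R^-$, and any $z_i\in R^-\cap R^+$ will do.

\smallskip\noindent
\emph{The two utilities represent $\pr$.} If $x\pr y$, then $u_i(x)\ge u_i(y)$ for both agents. If $x\to y$, the two points lie in different runs for both agents, so $u_1(x)>u_1(y)$ and $u_2(y)>u_2(x)$. It remains to exclude that $x\succ y$ while both utilities are equal at $x$ and $y$.

In that event, take $z_1$ and $z_2$ from $(\ast)$. They lie in one run of $\ge_1$, so they are comparable. By symmetry, assume that $x\pr z_1\pr z_2\pr y$. By (S3), $P_1$ contains none of the pairs $(x,z_1)$, $(z_1,z_2)$ and $(z_2,y)$: the first is excluded directly, and each of the other two would imply $z_1\Pa{1}y$. Likewise $P_2$ contains none of them: the last is excluded directly, and each of the first two would imply $x\Pa{2}z_2$. By (S1), we get $y\pr z_2\pr z_1\pr x$, which contradicts $x\succ y$.

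\smallskip\noindent
\emph{The supplements.} We have already proved (a) for incomparable pairs. Suppose that $x\succ y$, that $x\Pa{3-i}y$ fails, and that $u_i(x)=u_i(y)$. Take $z_i$ from $(\ast)$. By (S3), neither $(x,z_i)$ nor $(z_i,y)$ belongs to $P_{3-i}$, and by $(\ast)$ neither belongs to $P_i$. Then (S1) gives the contradiction $y\pr z_i\pr x$. This proves (a).

For (b), take a run $R$ of $\ge_i$ and a point $z\in R$. The set $\{y:v(y)\le v(z)\}$ is a closed lower set that contains $B$, so it contains $R^-$. Hence $v$ is constant on $R^-$, and dually on $R^+$. Therefore $u_i(x)\ge u_i(y)$ implies $v(x)\ge v(y)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:odd}}\label{app:odd}

Both theorems use the following way to pass from a labeling of the contested claims to a pair of relations.

\begin{alemma}\label{lem:label}
Let $\omega:K\to\{1,2\}$ be unchanged by substitutions and changed by reversals. Put $P_i=M\setminus\omega^{-1}(3-i)$. Then $(P_1,P_2)$ satisfies (S1)--(S3).
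\end{alemma}

\begin{proof}
Condition (S1) is clear. If $(x,y)$ and $(y,x)$ are both in $P_i$, then $x\inc y$ and both claims have label $i$, which is impossible. This gives (S2). For (S3), let $p\in P_i$ and $q\sqsupseteq p$. Then $q$ is a claim. If $q$ were contested with label $3-i$, then $p$ would be contested by Definition~\ref{def:K}(iii), with the same label. This contradicts $p\in P_i$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:lc}.} \emph{A preference on a standard, locally connected space has a continuous bi-utility representation if and only if it satisfies C and NOC.}

\begin{proof}
\emph{(Necessity)} Axiom C follows from the continuity of the utilities. By \eqref{eq:rules}, the attribution is unchanged by substitutions, constant on connected subsets of $K$, and changed by reversals. So every cycle of moves has an even number of reversals.

\smallskip\noindent
\emph{(Sufficiency)} Choose one claim in each class, in the sense of Section~\ref{sec:ident}, and give it label~1. Label every other claim in the class by the parity of the number of reversals needed to reach it. Since all moves can be undone, NOC makes this well defined, and it gives a consistent map $\omega$.

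We show that for \emph{any} consistent $\omega$, the pair in Lemma~\ref{lem:label} satisfies (S4). The result then follows from Theorem~\ref{thm:support}. By duality and symmetry, it suffices to fix $y$ and show that $U=\{x:x\Pa{1}y\}$ is open. By C, the sets $M$ and $J=\{x:x\inc y\}$ are open. Let $x\in U$.

If $(x,y)\notin K$, then $U$ contains a neighborhood of $x$, because $M\setminus K$ is open. If $x\in J$, take a connected open neighborhood $N\subseteq J$ of $x$. Then $N\times\{y\}$ is a connected subset of $K$, so $N\subseteq U$.

In the remaining case, $x\succ y$, the claim $(x,y)$ is contested, and $\omega(x,y)=1$. Let
\[
D=\{a:\ a\succ y,\ \ (a,y)\in K,\ \ \omega(a,y)=2\}.
\]
Any two points $a,b\in D$ are comparable. Otherwise $(a,y)\sqsupseteq(a,b)$ and $(b,y)\sqsupseteq(b,a)$ would give label~2 to an incomparable pair and to its reverse. Also, no $a\in D$ is comparable to $x$, since otherwise $(a,y)$ and $(x,y)$ would differ by a substitution. If $D$ contains a point $a$, the points comparable to $a$ thus form a closed set that contains $D$ and omits $x$. Hence $x\notin\cl D$.

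Choose a connected open neighborhood $N$ of $x$ that misses $D$ and satisfies $N\times\{y\}\subseteq M$. We claim that $N\subseteq U$. If not, some $x'\in N$ has $(x',y)\in K$ and $\omega(x',y)=2$. Since $x'\notin D$, we have $x'\in J$. Let $F$ be the connected component of $N\cap J$ that contains $x'$. It is open by local connectedness, and it omits $x$. Because $N$ is connected, there is a point $a\in N\cap\cl F$ outside $F$. Connected components are relatively closed, so $a\notin J$, and hence $a\succ y$. The claim $(a,y)$ is a limit of incomparable pairs, so it is contested. Then $(F\cup\{a\})\times\{y\}$ is a connected subset of $K$, which gives $\omega(a,y)=2$. Thus $a\in N\cap D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
We use the following standard facts \citep{basu}. First-order formulas over the reals admit effective quantifier elimination. A semialgebraic set is locally connected and has finitely many connected components; these are semialgebraic, and descriptions of them can be computed.

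Axiom C is a first-order sentence, so it can be checked. If it holds, formula \eqref{eq:compact} gives a semialgebraic description of $K$. Compute the connected components of $K$, and take them as the vertices of a graph. Join two vertices, equal or not, by an even edge if a substitution leads from one to the other, and by an odd edge if a reversal does. These are again first-order conditions. NOC holds if and only if no closed walk in this finite graph has an odd number of odd edges. Apply Theorem~\ref{thm:lc}.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:general}.} \emph{A preference on a second countable space has a continuous bi-utility representation if and only if it satisfies C and NPC.}

\begin{proof}
\emph{(Necessity)} Axiom C is clear. If $\omega$ is the attribution of a representation, then $\mathcal{U}=\{\omega^{-1}(1),\omega^{-1}(2)\}$ is a relatively open cover of $K$. By \eqref{eq:rules}, there is no odd $\mathcal{U}$-cycle.

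\smallskip\noindent
\emph{(Sufficiency)} For each $p\in K$, choose a relatively open cover $\mathcal{U}_p$ such that no odd $\mathcal{U}_p$-cycle passes through $p$. Let $K_p$ be the set of claims that can be reached from $p$ by moves, with slides taken in $\mathcal{U}_p$. Every member of $\mathcal{U}_p$ is contained in $K_p$ or disjoint from it, so $K_p$ is clopen in $K$. Both $K_p$ and its complement are closed under substitutions and reversals.

Label each claim in $K_p$ by the parity of the number of reversals needed to reach it from $p$. By the choice of $\mathcal{U}_p$, this gives a well-defined map $\omega_p:K_p\to\{1,2\}$. It is locally constant, unchanged by substitutions, and changed by reversals.

Since $K$ is second countable, it is covered by countably many sets $K_{p_1},K_{p_2},\dots$. Define $\omega$ to agree with $\omega_{p_n}$ on $K_{p_n}\setminus\bigcup_{j<n}K_{p_j}$. These sets partition $K$, they are relatively open, and each is closed under substitutions and reversals. Hence $\omega$ has the three properties in \eqref{eq:rules}.

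Each set $\omega^{-1}(3-i)$ is closed in $K$, and therefore in $M$. By C, the set $M$ is open, so $P_i=M\setminus\omega^{-1}(3-i)$ is open in $X\times X$. This gives (S4), and Lemma~\ref{lem:label} gives (S1)--(S3). Apply Theorem~\ref{thm:support}.
\end{proof}

\subsection{Independence of the axioms}\label{app:indep}

\noindent\emph{(NOC and NPC without C)} The lexicographic order on $\mathbb{R}^2$ is not closed. It has no incomparable pairs, and hence no reversals.

\medskip\noindent
\emph{(C without NOC or NPC)} The preference in Section~\ref{sec:tripod} is closed, and its domain is compact, connected and locally connected. The odd cycle displayed there uses no slides, so it violates both axioms.

\medskip\noindent
\emph{(C and NOC without NPC)} Let $X=\mathbb{Z}\cup\{\infty\}$ be the one-point compactification of the integers. Each even integer is strictly preferred to its two neighbors, and no other distinct points are comparable. This preference is closed. The strictly ranked pairs are isolated points of $X\times X$, and a claim weaker than an incomparable pair is incomparable. Hence $K=I$.

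Give $(x,y)\in I$ label~1 if $x>y$ and label~2 otherwise, treating $\infty$ as the largest point. A substitution can be carried out one coordinate at a time within $I$. Each such step moves an integer by at most one, while incomparable integers differ by at least two, so the label is unchanged. Reversals change the label, and connected subsets of $K$ are singletons. Thus NOC holds.

Given any open cover of $K$, some member contains $(\infty,0)$, $(n,0)$ and $(-n,0)$ for a large $n$. Substitutions lead from $(n,0)$ down to $(2,0)$, and then through $(2,-1)$, $(2,-2)$ and $(1,-2)$ to $(0,-2)$. One reversal leads to $(-2,0)$, and substitutions continue to $(-n,0)$. Adding two slides gives an odd cycle through $(\infty,0)$, so NPC fails.

\subsection{Proof for Section~\ref{sec:ident}}\label{app:ident}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
(1) Every attribution is consistent by \eqref{eq:rules}. Conversely, let $\omega$ be consistent. The proof of Theorem~\ref{thm:lc} shows that $P_i=M\setminus\omega^{-1}(3-i)$ defines a supporting pair. Since $X$ is connected, this pair has no cycles by Proposition~\ref{prop:acyclic}. Let $(u_1,u_2)$ be the representation in Proposition~\ref{prop:utility}. A contested claim with label $i$ belongs to $P_i$ and not to $P_{3-i}$, so agent $i$ backs it by Proposition~\ref{prop:utility}(a). Hence $\omega$ is the attribution of $(u_1,u_2)$.

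(2) Let $(v_1,v_2)$ be any representation with attribution $\omega$. If $x\ge_i y$, then either $x\pr y$, or $x\inc y$ and $\omega(x,y)=i$. In both cases $v_i(x)\ge v_i(y)$. Apply Proposition~\ref{prop:utility}(b).

(3) By NOC, each class has exactly two consistent labelings, and these can be chosen independently across classes. This gives $2^m$ attributions by (1). Exchanging the agents changes every label, so it groups them into $2^{m-1}$ pairs.
\end{proof}

\end{document}
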